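\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,booktabs}
\usepackage{hyperref}
\numberwithin{equation}{section}
\numberwithin{table}{section}
\newcommand{\geff}{g_{\rm eff}}
\newcommand{\im}{\operatorname{Im}}

\title{A Unitarity Bound on the Dominance of Vector Boson Fusion in the Production of Heavy Vector Triplets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that a heavy vector triplet which decays into di-bosons has a minimal Drell-Yan (DY) coupling that no choice of its direct coupling to light quarks can cancel. This coupling is absorptive and is fixed by unitarity. It implies a light-quark branching ratio of at least about $10^{-5}$ and a ceiling on the ratio of vector boson fusion (VBF) to DY production, which is unbounded at tree level. The ceiling is about five for a $2\,$TeV charged resonance at the LHC, and the known quartic growth of the ratio of partial widths with the mass stops near $\sqrt{24\pi}\,v\simeq2.1\,$TeV. We derive the associated DY line shape. For any light-quark coupling, the longitudinal di-boson rate either almost vanishes or at least doubles within half a width of the pole. In both VBF benchmarks of the literature, the predicted DY excess turns into a deficit at masses relevant for the HL-LHC.
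\end{abstract}

\tableofcontents

\section{Introduction}

Spin-one resonances with electroweak quantum numbers are among the main targets of the LHC. They are predicted both by enlarged gauge sectors and by theories with a composite Higgs boson, see e.g.\ refs.~\cite{Langacker,Contino,deBlas}. Searches are commonly interpreted in the heavy vector triplet (HVT) simplified model~\cite{Pappadopulo}, where the resonance is produced through Drell-Yan (DY) annihilation or vector boson fusion (VBF).

The competition between these modes was analysed by Baker, Martonhelyi, Thamm and Torre~\cite{Baker}. They observed that the coupling responsible for VBF also mixes the triplet with the $W$, so that DY production persists without a direct coupling to quarks. The ratio of di-boson to light-quark widths is then $M^4/(12m_W^4)$, where $M$ is the resonance mass, and VBF becomes dominant between $1$ and $2\,$TeV. Their ``irreducible'' DY rate is a generic expectation and not a bound: as they point out, a suitable direct coupling cancels it. The more recent HVT studies that we know of also treat the quark vertex at tree level~\cite{Acanfora,Vignaroli}, and the latest CMS combination takes its VBF model to have no DY production~\cite{CMS}. At the loop level, the triplet has been matched onto the Standard Model (SM) effective theory~\cite{Brivio}. In Higgsless models, one-loop precision fits are known to require a non-zero fermion coupling~\cite{Abe,Ohl}. Neither result bounds the DY rate independently of the direct coupling.

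In this paper we derive such a bound. The coupling of the resonance to light quarks has an imaginary part, which is determined by the decay channels and cannot be cancelled by a real Lagrangian parameter. We compute it to all orders in $v^2/M^2$ at fixed heavy vector couplings, find the largest possible ratio of VBF to DY production, and obtain the DY line shape. Above about $2\,$TeV the new contribution exceeds the tree-level one. The underlying mechanism is not new. It is Watson's final state theorem~\cite{Watson}, it leads to Fano profiles~\cite{Fano}, and it is familiar from pion loops in $\rho$--$\gamma$ mixing~\cite{Klingl,Jegerlehner}. Basdevant et al.\ showed that a fermiophobic scalar produces a dip in longitudinal boson pair production~\cite{Basdevant}, and absorptive interference is well studied for heavy Higgs bosons~\cite{Dicus,Djouadi}. To our knowledge, the bound and its consequences for the HVT have not been given before.

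\section{Heavy Vector Triplet Production: A Lower Bound on DY}
\label{sec:production}

We add to the SM a colourless $SU(2)_L$ triplet $V^a_\mu$ of zero hypercharge, with the Lagrangian used in ref.~\cite{Baker},
\begin{equation}
\label{eq:lag}
\mathcal L_V=-\frac14 D_{[\mu}V^a_{\nu]}D^{[\mu}V^{\nu]a}+\frac{M^2}{2}V^a_\mu V^{\mu a}
+ig_H V^a_\mu H^\dagger\tau^a\overleftrightarrow{D}^\mu H+\sum_f g_f V^a_\mu\,\bar f_L\gamma^\mu\tau^a f_L\,.
\end{equation}
Here $\tau^a=\sigma^a/2$ and $D_\mu V^a_\nu=\partial_\mu V^a_\nu+g\epsilon^{abc}W^b_\mu V^c_\nu$. In the usual notation $g_H=g_Vc_H$ and $g_f=g^2c_f/g_V$. The real couplings $g_q$, $g_\ell$ and $g_{q3}$ refer to the two light quark generations, the three lepton generations and the third quark generation. We assume $g_H\neq0$, as required for VBF. With $\langle H^\dagger H\rangle=\hat v^2/2$, the mass matrix gives $m_W^2=g^2\hat v^2(1-x)/4$, where
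\begin{equation}
\label{eq:x}
x=\frac{g_H^2\hat v^2}{4M^2}\,,\qquad x(1-x)=\frac{g_H^2v^2}{4M^2}\,,\qquad v\equiv\frac{2m_W}{g}\,.
\end{equation}
We take the solution $x\le1/2$, which is connected to the SM. For numerical values we use $v=246.2\,$GeV and $g^2=0.426$, and we write $\alpha_2=g^2/4\pi$.

We work at leading order in $g^2$ and count $g_q$ as $\mathcal O(g^2)$. Nothing is lost by this, since a parametrically larger $g_q$ gives a DY rate far above our bound. We neglect SM radiative corrections and terms of order $m^2/M^2$, where $m$ is a SM mass, but keep all orders in $x$. The resonance is narrow, $\gamma\equiv\Gamma/M\ll1$, and we give each quantity at its leading order in the loop parameter $\eta=\max(\gamma,\,g_{H,\ell,q3}^2/16\pi^2)$.

For the charged resonance, the ratio of production cross-sections in the narrow width approximation is~\cite{Pappadopulo,Baker}
\begin{equation}
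\label{eq:ratio}
\frac{\sigma_{\rm VBF}}{\sigma_{\rm DY}}=36\,\rho\,\frac{\Gamma_{V^\pm\to W_LZ_L}}{\Gamma_{V^\pm\to q\bar q'}}\,,
\end{equation}
where $\rho$ is the ratio of the $W_LZ_L$ and $q\bar q'$ parton luminosities. Ref.~\cite{Baker} finds $\rho\simeq5\cdot10^{-6}$ $(3\cdot10^{-6})$ for $M=1\,(2)\,$TeV at the $13\,$TeV LHC. Beyond tree level we define partial widths through the residues at the complex pole.

To find these residues, consider the amplitude for $q\bar q'\to\alpha$, where $\alpha$ is a two-body decay channel. At our order exactly one $W$ or $V$ is attached to the quark line. The quark current is conserved, so only the transverse two-point functions enter. We write them as
\begin{equation}
\mathcal L_{\rm eff}=-\tfrac12 s\,W\!\cdot\!W+\tfrac12\left[M^2+\Pi(s)-s\right]V\!\cdot\!V+\Pi_{VW}(s)\,V\!\cdot\!W\,.
\end{equation}
A quark current $j$ sources $W=gj/s$ and $V=(g_qj+\Pi_{VW}W)/(s-M^2-\Pi)$. Let $G_\alpha$ and $gw_\alpha$ be the couplings of $V$ and $W$ to the channel $\alpha$, excluding graphs that are reducible in $V$. Up to a common kinematic factor, the amplitude is
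\begin{equation}
\label{eq:amp}
A_\alpha(s)=\frac{g^2w_\alpha}{s}+\frac{G_\alpha\,\geff(s)}{s-M^2-\Pi(s)}\,,\qquad
\geff(s)=g_q+\frac{g\,\Pi_{VW}(s)}{s}\,.
\end{equation}
At the pole $s_p=M^2-iM\Gamma$ we set $\geff(s_p)=g_R-ig_I$. Neither $s_p$ nor $\Pi_{VW}$ depends on $g_q$ at this order in $g^2$. Varying $g_q$ therefore changes $g_R$ and leaves $g_I$ fixed, to all orders in the remaining couplings. Three ingredients are needed to compute $g_I$.

\paragraph{The vertices.} By the equivalence theorem~\cite{Chanowitz}, we can replace longitudinal bosons by the Goldstone bosons $\vec\pi$. With $\phi=\hat v+h$, the relevant terms are
\begin{align}
\mathcal L\supset{}&\tfrac12(\partial h)^2+\tfrac12(\partial\vec\pi)^2
+\tfrac12\big(g\vec W_\mu+g_H\vec V_\mu\big)\cdot\big(\vec\pi\,\partial^\mu h-\phi\,\partial^\mu\vec\pi+\vec\pi\times\partial^\mu\vec\pi\big)\nonumber\\
&+\tfrac14gg_H\big(\phi^2+\vec\pi^{\,2}\big)\,\vec W_\mu\cdot\vec V^\mu+\tfrac12M^2\,\vec V_\mu\cdot\vec V^\mu\,.
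\label{eq:gold}
\end{align}
Following ref.~\cite{Pappadopulo}, we remove the $V$--$\pi$ mixing by the shift $V_\mu\to V_\mu+\beta\,\partial_\mu\pi$, with $\beta=g_H\hat v/(2M^2)$. The Goldstone kinetic term is then multiplied by $1-x$, and the $W\cdot V$ term yields the additional vertex $+gx\,h\,\vec W_\mu\cdot\partial^\mu\vec\pi$. The $V$ kinetic term yields no $W\pi\pi$ vertex, because its cubic part contains $\partial_{[\mu}V_{\nu]}$, which vanishes on a gradient. After rescaling $\pi\to\pi/\sqrt{1-x}$ and integrating by parts, transverse fields couple as
\begin{equation}
\tfrac12\big(G_{WZ}\vec V_\mu+gw_{WZ}\vec W_\mu\big)\cdot\big(\vec\pi\times\partial^\mu\vec\pi\big)
-h\,\big(G_{Wh}\vec V_\mu+gw_{Wh}\vec W_\mu\big)\cdot\partial^\mu\vec\pi\,.
\end{equation}
The coefficients are listed in table~\ref{tab:channels}, together with the multiplicities $n_\alpha$ defined by
\begin{equation}
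\label{eq:widths}
\Gamma_\alpha=n_\alpha\frac{G_\alpha^2M}{192\pi}\,.
\end{equation}
These are the standard tree-level widths~\cite{Pappadopulo}. One light quark doublet has $n=12$, so the ratio of widths in eq.~\eqref{eq:ratio} is $G_{WZ}^2/[12(g_R^2+g_I^2)]$.

\begin{table}[t]
\centering
\renewcommand{\arraystretch}{1.35}
\begin{tabular}{c|cccc}
\toprule
$\alpha$ & $n_\alpha$ & $G_\alpha$ & $w_\alpha$ & $B_\alpha=w_\alpha-xG_\alpha/g_H$\\
\midrule
$W_LZ_L$ & $1$ & $g_H/(1-x)$ & $1/(1-x)$ & $1$\\
$W_Lh$ & $1$ & $g_H/\sqrt{1-x}$ & $\sqrt{1-x}$ & $(1-2x)/\sqrt{1-x}$\\
$\ell\nu$ (all flavours) & $12$ & $g_\ell$ & $1$ & $1-xg_\ell/g_H$\\
$tb$ & $12$ & $g_{q3}$ & $1$ & $1-xg_{q3}/g_H$\\
\bottomrule
\end{tabular}
\caption{Decay channels of $V^\pm$, with their multiplicities and their couplings to $V$ and $W$. The combination $B_\alpha$ is the non-resonant DY amplitude in units of the SM one.}
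\label{tab:channels}
\end{table}

\paragraph{The cuts.} The one-loop cuts of $\Pi$ and $\Pi_{VW}$ run over the states in table~\ref{tab:channels}. Cuts through transverse bosons or light quarks carry further powers of $g^2$. Since $V$ and $W$ couple to each state through the same Lorentz structure, the two cuts differ only in one coupling. Their normalisation follows from $\im\Pi(M^2)=-M\Gamma$ and eq.~\eqref{eq:widths}:
\begin{equation}
\label{eq:cuts}
\im\Pi=-\frac{s}{192\pi}\sum_\alpha n_\alpha G_\alpha^2\,,\qquad
\im\Pi_{VW}=-\frac{g\,s}{192\pi}\sum_\alpha n_\alpha G_\alpha w_\alpha\,.
\end{equation}

\paragraph{The position of the pole.} At tree level $\Pi_{VW}=gg_H\hat v^2/4$, which contributes $g^2xM^2/(g_Hs)$ to $\geff$. At $s=s_p$ this term has the imaginary part $g^2x\gamma/g_H$, where $\gamma=\sum_\alpha n_\alpha G_\alpha^2/192\pi$. It is of the same loop order as eq.~\eqref{eq:cuts} and must be kept.

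\medskip
Adding the two imaginary parts gives
\begin{equation}
\label{eq:gI}
g_I=\frac{g^2\,T}{192\pi}\,,\qquad T=\sum_\alpha n_\alpha G_\alpha B_\alpha\,,\qquad B_\alpha=w_\alpha-\frac{xG_\alpha}{g_H}\,.
\end{equation}
The two bosonic channels contribute $g_H/(1-x)+g_H(1-2x)/(1-x)=2g_H$, so their dependence on $x$ cancels\footnote{The bosonic $B_\alpha$ can be checked in unitary gauge. When the tree-level coupling of the heavy eigenstate to quarks vanishes, the light eigenstate couples to quarks with strength $g/\cos\theta$, where $\theta$ is the mixing angle. Its cubic coupling is $g(\cos^3\theta+2\cos\theta\sin^2\theta)$. Both equal $g(1+\theta^2/2)$ at order $\theta^2$, so the terms that grow with energy cancel as in the SM and $B_{WZ}=1$. Likewise, $B_{Wh}$ equals the $hWW$ coupling modifier $\kappa_V=(v/2)\,\partial\ln m_W^2/\partial\hat v$.} and
\begin{equation}
\label{eq:T}
T=2g_H+12\sum_{f=\ell,\,q3}g_f\left(1-\frac{xg_f}{g_H}\right).
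\end{equation}
Since $g_R^2\ge0$, we arrive at our main result. \emph{For every value of the light-quark coupling,}
\begin{equation}
\label{eq:main}
\Gamma_{V^\pm\to q\bar q'}\ \ge\ \frac{M}{16\pi}\left(\frac{g^2T}{192\pi}\right)^2,\qquad\quad
\frac{\sigma_{\rm VBF}}{\sigma_{\rm DY}}\ \le\ \frac{1728\,\rho}{\alpha_2^2\,(1-x)^2}\left(\frac{2g_H}{T}\right)^2 .
\end{equation}
Equality holds at $g_R=0$, which one value of $g_q$ always achieves, so the bound is optimal. The two sides are subject to the corrections listed below eq.~\eqref{eq:x}.\footnote{The mass corrections can have sizeable coefficients. For $g_\ell=g_{q3}=0$, the mixing-induced decays into leptons and $tb$ change $T$ by the fraction $12m_W^2/[(1-x)M^2]$. For $g_H=4$ this is $2\%$ at $2\,$TeV and $13\%$ at $1\,$TeV.}

For a resonance that decays only into di-bosons we have $T=2g_H$, and the ceiling is
\begin{equation}
\label{eq:ceiling}
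\frac{\sigma_{\rm VBF}}{\sigma_{\rm DY}}\le\frac{1.5\cdot10^6\,\rho}{(1-x)^2}\simeq\frac{7.5\ (4.5)}{(1-x)^2}\qquad\text{for } M=1\,(2)\,\text{TeV}\,.
\end{equation}
The tree-level ratio diverges along a line in the $g_H$--$g_q$ plane. Eq.~\eqref{eq:ceiling} replaces this divergence by a maximum of modest height.

The case $c_q=0$ was singled out in ref.~\cite{Baker}. Beyond tree level it requires a renormalisation condition. We adopt the on-shell one, in which $g_R=g_q+g^2x/g_H$ retains its tree-level form, and discuss an alternative in section~\ref{sec:running}. For $g_q=g_\ell=g_{q3}=0$ we then have $g_R/g_I=M_*^2/[(1-x)M^2]$ and
\begin{equation}
\label{eq:saturate}
\frac{\Gamma_{V^\pm\to W_LZ_L}}{\Gamma_{V^\pm\to q\bar q'}}=\frac{M^4}{12m_W^4}\,\frac{1}{1+(1-x)^2M^4/M_*^4}\,,\qquad
M_*=\sqrt{24\pi}\,v\simeq2.14\,\text{TeV}\,.
\end{equation}
The first factor is the result of ref.~\cite{Baker}, which we recover for $M\ll M_*$. At large mass the ratio saturates at $48/\alpha_2^2\simeq4\cdot10^4$. A loop effect can compete at such low masses because the mixing term is itself suppressed by $v^2/M^2$.

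Fermionic decays can raise or lower the bound, depending on their sign in eq.~\eqref{eq:T}. To quantify this, take $x\ll1$ and let $b_F$ be the branching ratio into leptons and $tb$. Write $S=\sum_\alpha n_\alpha G_\alpha^2$. Then $2|g_H|=\sqrt{2S(1-b_F)}$, and the Cauchy--Schwarz inequality gives $12|g_\ell+g_{q3}|\le\sqrt{24Sb_F}$. The light-quark branching ratio is at least $12g_I^2/S=\alpha_2^2T^2/(192S)$, so
\begin{equation}
\label{eq:br}
\text{BR}(V^\pm\to q\bar q')\ \ge\ \frac{\alpha_2^2}{96}\left(\sqrt{1-b_F}-\sqrt{12\,b_F}\right)^2\qquad\text{for } b_F\le\frac1{13}\,.
\end{equation}
For $b_F=0$ this is $1.2\cdot10^{-5}$, whatever the mass and couplings. Charged DY production can vanish at our order only if the two independent conditions $g_R=0$ and $T=0$ both hold. This requires a fermionic branching ratio of at least $1/13$.

Even then the neutral state is produced. It also mixes with the hypercharge boson, and so couples to quarks through $\geff T_3-g_YY$, with $g_Y=g'^2x/g_H$. This mixing vanishes for $\hat v=0$ by $SU(2)_L$ invariance, so loops correct $g_Y$ only at relative order $\eta$. Right-handed quarks of charge $Q$ have $T_3=0$ and are unaffected by $g_q$. Hence
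\begin{equation}
\label{eq:neutral}
\Gamma_{V^0\to q\bar q}=\frac{M}{8\pi}\left(\Big|\geff T_3-\frac{g_Y}{6}\Big|^2+Q^2g_Y^2\right)\ \ge\ \frac{M}{32\pi}\left(g_I^2+4Q^2g_Y^2\right)>0\,.
\end{equation}
No choice of the couplings in eq.~\eqref{eq:lag} makes the whole triplet accessible through VBF alone.

The argument extends to the three further operators of ref.~\cite{Pappadopulo},
\begin{equation}
\frac{g_V}{2}c_{VVV}\epsilon_{abc}V^a_\mu V^b_\nu D^{[\mu}V^{\nu]c}+g_V^2c_{VVHH}V^a_\mu V^{\mu a}H^\dagger H-\frac g2c_{VVW}\epsilon_{abc}W^{\mu\nu a}V^b_\mu V^c_\nu\,.
\end{equation}
Cuts containing a $V$ are kinematically closed, so only the vertices change. We include the second operator in $M^2$ and repeat the shift of $V$. For a transverse field $X$, integration by parts turns $\partial^{[\mu}\vec X^{\nu]}\cdot(\partial_\mu\vec\pi\times\partial_\nu\vec\pi)$ into $s\,\vec X^\nu\cdot(\vec\pi\times\partial_\nu\vec\pi)$. At $s=M^2$ we obtain
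\begin{equation}
G_{WZ}=\frac{g_H+g_Vc_{VVV}x}{1-x}\,,\quad w_{WZ}=\frac{1-c_{VVW}x}{1-x}\,,\quad
G_{Wh}=\frac{g_H}{\sqrt{1-x}}\left(1-\frac{g_V^2c_{VVHH}\hat v^2}{M^2}\right),
\end{equation}
with $w_{Wh}$ unchanged. Eq.~\eqref{eq:gI} and the bound on the width hold with these entries. The changes are of relative order $v^2/M^2$ at fixed couplings.

\section{Heavy Vector Triplet Decay: The DY Line Shape}
\label{sec:decay}

Near the bound, the resonant DY amplitude is no larger than the SM amplitude for the same final state. Production and decay then have to be treated together. No such issue arises in VBF, where the resonant partial wave is of order one and the background is perturbatively small.

We expand eq.~\eqref{eq:amp} around the pole and define $\epsilon=(s-M^2)/(M\Gamma)$. The slope $\geff'(M^2)=-g^2x/(g_HM^2)$ gives a regular term, which converts $w_\alpha$ into $B_\alpha$. We find
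\begin{equation}
\label{eq:nearpole}
A_\alpha=\frac{g^2}{s}\left[B_\alpha+\frac{z_\alpha-id_\alpha}{\epsilon+i}\right],\qquad
z_\alpha=\frac{G_\alpha\,g_R}{g^2\gamma}\,,\qquad d_\alpha=\frac{G_\alpha\,g_I}{g^2\gamma}=\frac{G_\alpha T}{S}\,.
\end{equation}
For $|\epsilon|$ of order one, the corrections to the bracket are $\mathcal O(\eta)(1+|z_\alpha|)$. Note that $d_\alpha$ is not loop suppressed, since the loop factors in $g_I$ and $\gamma$ cancel.

This form allows a second derivation of eq.~\eqref{eq:gI} that uses no loop diagram. By unitarity and time reversal invariance, the $J=1$ scattering matrix among the decay channels of a narrow resonance is
\begin{equation}
\mathcal S=U\left(1-\frac{2i\,uu^T}{\epsilon+i}\right)U^T .
\end{equation}
Here $u$ is a real unit vector and the unitary matrix $U$ describes the slowly varying background. Write the vector of production amplitudes as $F=U[b+ru/(\epsilon+i)]$. To first order in the weak production process, unitarity requires $F=\mathcal SF^*$~\cite{Watson}. Multiplying out gives
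\begin{equation}
\mathcal SF^*=U\left[b^*+\frac{(r^*-2i\,u\cdot b^*)\,u}{\epsilon+i}\right],
\end{equation}
so $b$ is real and $\im r=-u\cdot b$. In our case $u_\alpha=\sqrt{n_\alpha}G_\alpha/\sqrt S$, $b_\alpha=\sqrt{n_\alpha}B_\alpha$ and $r=\sqrt S\,\geff/(g^2\gamma)$. This yields $g_I=g^2\gamma T/S=g^2T/192\pi$, in agreement with eq.~\eqref{eq:gI}. The bound thus says that quarks which can produce the decay products of a resonance can also produce the resonance.

The SM amplitude is $g^2/s$ in each channel and has the same angular dependence as eq.~\eqref{eq:nearpole}. The ratio of the charged DY invariant mass spectrum to its SM value is therefore independent of the parton luminosities:
\begin{equation}
\label{eq:R}
R_\alpha(\epsilon)=\frac{(B_\alpha\epsilon+z_\alpha)^2+(B_\alpha-d_\alpha)^2}{1+\epsilon^2}
=B_\alpha^2+\frac{z_\alpha^2-d_\alpha(2B_\alpha-d_\alpha)+2B_\alpha z_\alpha\epsilon}{1+\epsilon^2}\,.
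\end{equation}
This is a multi-channel Fano profile~\cite{Fano}. The term $z_\alpha^2$ is the tree-level $\sigma\times\text{BR}$, and the term odd in $\epsilon$ is the usual tree-level interference. The remaining term is missed at tree level. It is independent of $g_q$ and even in $\epsilon$, so it survives integration over a symmetric mass window. In any such window, the area of $R_\alpha-B_\alpha^2$ is its tree-level value multiplied by
\begin{equation}
\label{eq:K}
K_\alpha=1-\frac{d_\alpha(2B_\alpha-d_\alpha)}{z_\alpha^2}\,.
\end{equation}

For purely bosonic decays, $S=g_H^2(2-x)/(1-x)^2$ and $d_{WZ}=2(1-x)/(2-x)$. Writing $z=z_{WZ}$, we get
\begin{equation}
\label{eq:fano}
R_{WZ}(\epsilon)=\frac{(\epsilon+z)^2+\delta^2}{1+\epsilon^2}\,,\qquad \delta=\frac{x}{2-x}\,.
\end{equation}
If $|z|\le1$, then $R_{WZ}(-z)\le\delta^2$. If $|z|\ge1$, then $R_{WZ}(1/z)\ge1+z^2\ge2$. In both cases the point lies in $|\epsilon|\le1$, that is, within $\Gamma/2$ of the resonance mass. \emph{For every value of $g_q$, the rate for $q\bar q'\to W_LZ_L$ either falls to at most a fraction $\delta^2$ of its SM value, or at least doubles, within half a width of the pole.} Here $\delta^2\le1/9$ always, and $\delta^2<0.005$ for $x<0.13$.

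This also gives the bound of section~\ref{sec:production} an observable meaning. For $x\to0$, the difference between the maximum and minimum of $R_{WZ}$ is $1+z^2$. This equals the height of a Breit--Wigner peak with the pole cross-section $\sigma_{\rm DY}$. Eq.~\eqref{eq:main} therefore bounds the size of the structure in the spectrum, and not its sign. At $g_R=0$ the structure is a pure dip.

Heavier states can change the size of the effect through contact terms in $b$, but they cannot hide it. For a single elastic channel, the unitarity relation gives $R=(b\epsilon+z)^2/(1+\epsilon^2)$ with arbitrary real $b$ and $z$. Setting $\epsilon=\tan\varphi$, this is $(b^2+z^2)\sin^2(\varphi+\varphi_0)$ for some $\varphi_0$. The window $|\epsilon|\le1$ has length $\pi/2$ in $\varphi$. It contains either a zero of the sine, or a maximum of $\sin^2$ together with an endpoint where $\sin^2\le1/2$. The spectrum thus varies by at least a factor of two across the window, unless the SM continuum has been cancelled altogether.

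\section{Benchmarks and Searches}
\label{sec:benchmarks}

We now apply these results to the two parameter points proposed in ref.~\cite{Baker}, both of which have $c_q=c_{q3}=0$:
\begin{itemize}
\item \textbf{VBF-DB Benchmark:} $g_H=4$, $g_\ell=0$.\\
The resonance decays into di-bosons, and we consider the $W_LZ_L$ spectrum.
\item \textbf{VBF-DL Benchmark:} $g_H=3$, $g_\ell=-3g^2$.\\
About half of the decays are leptonic, and we consider the $\ell\nu$ spectrum. We hold $g$ and $v$ fixed, ignoring the shift that $g_\ell$ induces in the Fermi constant.
\end{itemize}
In eq.~\eqref{eq:lag} the Higgs coupling is modified by $\kappa_V=B_{Wh}$, which is $0.90$ for VBF-DB at $2\,$TeV. The measured value $\kappa_V=1.035\pm0.031$~\cite{ATLASHiggs} favours $x\lesssim0.02$, unless other states compensate. We keep the benchmarks for ease of comparison. The effects we discuss do not need a large coupling, since for purely bosonic decays $z$ and $d$ depend on $g_H$ only through $x$ when $c_q=0$.

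\subsection{Consequences for LHC and HL-LHC Searches}

\begin{table}[t]
\centering
\begin{tabular}{c|ccccc|ccccc}
\toprule
& \multicolumn{5}{c|}{VBF-DB, $W_LZ_L$} & \multicolumn{5}{c}{VBF-DL, $\ell\nu$}\\
$M$ [TeV] & $x$ & $\gamma$ & $z$ & $R(0)$ & $K$ & $x$ & $\gamma$ & $z$ & $R(0)$ & $K$\\
\midrule
1.0 & 0.41 & 0.12 & 5.8 & 33 & $0.97$ & 0.16 & 0.072 & $-0.97$ & 1.5 & $0.40$\\
1.5 & 0.12 & 0.065 & 2.2 & 4.7 & $0.79$ & 0.065 & 0.066 & $-0.42$ & 0.68 & $-2.1$\\
2.0 & 0.065 & 0.059 & 1.2 & 1.4 & $0.28$ & 0.035 & 0.064 & $-0.24$ & 0.54 & $-8.8$\\
2.5 & 0.040 & 0.056 & 0.75 & 0.56 & $-0.79$ & 0.022 & 0.063 & $-0.15$ & 0.50 & $-23$\\
\bottomrule
\end{tabular}
\caption{Charged DY line shape parameters for on-shell $c_q=0$, evaluated from eqs.~\eqref{eq:x} and \eqref{eq:nearpole}--\eqref{eq:K}. $R(0)$ is the rate at $\sqrt s=M$ relative to the SM. The tree-level treatment corresponds to $K=1$, and $K<0$ denotes a deficit.}
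\label{tab:bench}
\end{table}

Table~\ref{tab:bench} collects the line shape parameters. For VBF-DB we have $z=2M_*^2/[(2-x)M^2]$, and eq.~\eqref{eq:K} becomes
\begin{equation}
K_{WZ}=1-(1-x)\frac{M^4}{M_*^4}\,.
\end{equation}
The tree-level treatment is accurate at $1\,$TeV. At $1.7\,$TeV, the HL-LHC reach in DY projected in ref.~\cite{Baker}, the excess is reduced to $64\%$ of its tree-level value. It changes sign at $2.2\,$TeV. At $2\,$TeV, eq.~\eqref{eq:saturate} lowers the ratio of pole cross-sections from the quoted $3.2$ to about $2$, and no value of $c_q$ can raise it above about $5$. As the DY excess disappears, the case made in ref.~\cite{Baker} for VBF searches at high mass becomes stronger.

The change is larger for VBF-DL. At $2\,$TeV the tree-level resonance adds about $6\%$ to the SM $\ell\nu$ spectrum at the pole. Eq.~\eqref{eq:R} instead predicts a depletion of almost one half, with an area nine times larger and of the opposite sign. Since SM DY production is the main background in this channel, the DY signature of this benchmark is a deficit of events. Searches for a localised excess, such as those combined in ref.~\cite{CMS}, are not designed for it.

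We have not recast any experimental limit. This would require folding eq.~\eqref{eq:R}, including its odd term, with the parton luminosities and the detector response. Existing tree-level simulations with interference can be corrected by replacing $g_R$ with $g_R-ig_I$ in the $s$-channel amplitude. The sign is the same for $V^+$ and $V^-$, so the replacement must be made in the amplitude and not in the Lagrangian.

\subsection{Radiative Stability of the Benchmarks}
\label{sec:running}

The bound and the coefficients $d_\alpha$ do not depend on how $c_q$ is defined, but $z_\alpha$ does. An ultraviolet model would more naturally set $c_q=0$ at some scale $\Lambda$. To relate the two definitions, we compute the real part of the loop for $x\ll1$. For $g_q=0$, the only one-loop graphs that connect $V$ to light quarks are the Higgs and fermion contributions to $\Pi_{VW}$. They are the ordinary massless vacuum polarisations, and their divergence is a kinetic mixing~\cite{Holdom}. We remove it at each scale $\mu$ by redefining $W\to W+\text{const}\times V$, which shifts $g_q$. In the $\overline{\rm MS}$ scheme,
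\begin{equation}
\label{eq:msbar}
\geff(s)=g_q(\mu)+\frac{g^2g_Hv^2}{4s}+\frac{g^2}{96\pi^2}\left[g_H\left(\ln\frac{-s}{\mu^2}-\frac83\right)+6(g_\ell+g_{q3})\left(\ln\frac{-s}{\mu^2}-\frac53\right)\right].
\end{equation}
The constants are the averages of $\ln[t(1-t)]$ over the Feynman parameter $t$, with the scalar weight $3(1-2t)^2$ and the fermion weight $6t(1-t)$. The imaginary part reproduces eq.~\eqref{eq:T} at $x=0$. Independence of $\mu$ implies $dg_q/d\ln\mu=g^2T/(96\pi^2)$, so the quantity that sets the bound also drives $g_q$ away from zero.

For purely bosonic decays and $g_q(\Lambda)=0$, eq.~\eqref{eq:msbar} gives
\begin{equation}
\label{eq:zrun}
z=\frac{g_R}{g_I}=\frac{M_*^2}{M^2}-\frac{8}{3\pi}-\frac2\pi\ln\frac\Lambda M\,.
\end{equation}
For $\Lambda\ge M$ the loop opposes the tree-level mixing, for either sign of $g_H$. The two cancel at $M\simeq2.3$, $1.7$ and $1.4\,$TeV for $\Lambda/M=1$, $3$ and $10$. The cancellation of the real coupling, which was set aside as unmotivated in ref.~\cite{Baker}, therefore occurs in a model with $c_q(\Lambda)=0$ at a mass within the range being searched. At that mass eq.~\eqref{eq:ceiling} is saturated and the DY signal is a pure dip. Benchmarks with small $c_q$ should thus be specified through $g_R$, or together with a scheme and scale.

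\section{Conclusions}

We have shown that the DY production which accompanies VBF production of a heavy vector triplet obeys a lower bound that holds for any coupling to light quarks. We derived the bound from the cuts of the $V$--$W$ mixing and, independently, from unitarity. For a resonance that decays into di-bosons, it limits the ratio of VBF to DY production to $1728\rho/[\alpha_2^2(1-x)^2]$, or about five at $2\,$TeV, and it ends the quartic growth of the ratio of widths near $2.1\,$TeV. For the charged state the bound can be evaded at our order only through a second cancellation, which requires sizeable fermionic decays. The neutral state is produced in DY in every case.

The minimal DY signal is a dip in the SM spectrum. With on-shell $c_q=0$, the net DY signal is a deficit above $2.2\,$TeV in the di-boson benchmark, and already at $1.5\,$TeV in the di-lepton benchmark. These results support VBF as the mode in which to look for an excess in this region of parameter space. They also show that DY limits there should be derived with the full line shape, and they motivate searches for deficits in the di-lepton spectra at the HL-LHC.

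\end{document}
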